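\documentclass[preprint,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gaus}[1]{\lfloor #1 \rfloor}
\newcommand{\sprod}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Functional Central Limit Theorem and of Bootstrap Consistency for Hilbert Space Valued Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucchia and Wendler proved a functional central limit theorem for $\rho$-mixing random fields in a Hilbert space, and a joint version of it for the dependent wild bootstrap. Both theorems are derived here from one elementary argument, in which Davydov's covariance inequality is the only imported result on dependent variables. The bootstrap is treated by conditioning on the multipliers instead of the data, so that no long-run variance estimator has to be studied. The argument also needs fewer assumptions. Mixing between half-spaces suffices, the bootstrap requires no additional moment or mixing condition, and its bandwidth may be $o(n)$ instead of $o(\sqrt n)$.
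\end{abstract}

\begin{keyword}
change-point detection \sep dependent wild bootstrap \sep functional central limit theorem \sep Hilbert space \sep random fields
\MSC[2010] 60F17 \sep 60G60 \sep 62E20
\end{keyword}

\end{frontmatter}

\section{Introduction}

\subsection{Change-point tests and limit theorems for random fields}

A test for an epidemic change asks whether observations on a grid have the same mean everywhere, or a different mean on some unknown rectangle. If the observations may lie in a Hilbert space, this covers functional data. It also covers changes in distribution, since a distribution function is the mean of a random indicator function. The usual CUSUM statistics are functionals of the partial sum process, so their null distribution follows from a functional central limit theorem (FCLT).

For real-valued fields, FCLTs were obtained by Deo \cite{deo} under $\varphi$-mixing and by Kim and Seok \cite{kimseok} under $\rho$-mixing. Tone \cite{tone} proved the central limit theorem in a Hilbert space under an interlaced $\rho$-mixing condition, and Bucchia and Wendler \cite{bw} proved the FCLT in this setting. Their proof extends Zhang's Rosenthal inequality \cite{zhang} by induction on the dimension of the grid. It then applies M\'oricz's maximal inequality \cite{moricz}, a tightness argument from \cite{bulinski}, and a multivariate extension of Deo's characterization of the Brownian sheet. Finally, it passes to infinite dimensions as in \cite{chenwhite,stw}.

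The first purpose of this note is to replace this chain by three short lemmas, all proved in full. The first is a moment bound. On a sparse sublattice, the two halves of a block are already far apart, so the bound follows by a single induction on the number of points. The second is a maximal inequality, which controls at once the oscillation of the process and its infinite-dimensional tail. The third is a central limit theorem for real-valued weighted sums. No tightness criterion or characterization of the limit is needed.

The devices behind these lemmas are classical. The halving argument is that of Ibragimov \cite{ibragimov}, whose approach was applied to fields in \cite{kimseok}. Passing to sublattices is familiar from work on interlaced mixing \cite{bradley,bryc}. The maximal inequality is a variant of that in \cite{moricz} and is proved by dyadic chaining. The third lemma uses Bernstein blocks along one axis, as in \cite{tone}; for weighted sums of mixing sequences see \cite{peligradutev}. The approximation by finite-dimensional projections follows \cite{chenwhite,stw,bw}. What is contributed here is the way these devices are combined, and the treatment of the bootstrap.

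Section \ref{sec:boot} describes the bootstrap and Section \ref{sec:not} fixes the notation. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\subsection{Bootstrap for the partial sum process}\label{sec:boot}

The limit in the FCLT depends on an unknown covariance operator, so critical values are usually found by resampling. For time series, dependent multipliers were proposed by B\"uhlmann \cite{buhlmann} and Shao \cite{shao}. B\"ucher and Kojadinovic \cite{bk} proved joint convergence of the sequential empirical process and its replicates for bandwidths $O(n^{1/2-\varepsilon})$. The following version for random fields is due to \cite{bw}.

Let $\{X_j\}_{j\in\Z^d}$ have mean $\mu$ and be observed on $I_n=\{1,\dots,n\}^d$. For $t\in[0,1]^d$ put
\begin{equation}\label{eq:Sn}
S_n(t)=n^{-d/2}\sum_{j\in I_n,\,j\le nt}(X_j-\mu),\qquad
S_n^\star(t)=n^{-d/2}\sum_{j\in I_n,\,j\le nt}V_n(j)\{X_j-\hat\mu(j)\}.
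\end{equation}
Here $\{V_n(j)\}_{j\in I_n}$ is a \emph{dependent multiplier field} with bandwidth $q=q_n$. This means a centered real Gaussian field, independent of the data, with $\cov(V_n(j),V_n(k))=\omega((j-k)/q)$. The function $\omega$ is symmetric, bounded and continuous at $0$, with $\omega(0)=1$ and
\begin{equation}\label{eq:omega}
\sum_{h\in\{-n,\dots,n\}^d}|\omega(h/q)|=O(q^d).
\end{equation}
There are two choices for $\hat\mu$. The first is the sample mean. The second uses an arbitrary random block $\hat C_n\subset I_n$, the estimated change-set, with $\varepsilon_1n^d\le\#\hat C_n\le(1-\varepsilon_2)n^d$ for fixed $\varepsilon_1,\varepsilon_2>0$. In that case $\hat\mu(j)$ is the average of the data over whichever of $\hat C_n$ and $I_n\setminus\hat C_n$ contains $j$.

To find the limit of $S_n^\star$, Bucchia and Wendler condition on the data. They must then show that a kernel estimator of the long-run variance is consistent, which is where their moments of order $4+2\delta$, their second mixing rate and the restriction $q=o(\sqrt n)$ enter. They condition on the multipliers only to obtain a moment bound.

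The second purpose of this note is to show that one can condition on the multipliers throughout. The bootstrap sums are then weighted sums of the original field, and what remains is a law of large numbers for the Gaussian multipliers. The weaker assumptions that result are in line with what is known for kernel variance estimators in time series \cite{dejong}.

\subsection{Notations}\label{sec:not}

Inequalities and integer parts of vectors are taken coordinatewise, $|h|$ is the maximum norm of $h$, $\one=(1,\dots,1)$, and $\lambda$ is Lebesgue measure. A \emph{block} is a product of $d$ finite intervals of integers. For a family $\{\xi_j\}$ and a finite set $A$ we write $\xi(A)=\sum_{j\in A}\xi_j$.

Let $H$ be a separable real Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let $P_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$ (the identity if $m\ge\dim H$). We put $\|\xi\|_r=(\E\|\xi\|^r)^{1/r}$. The Skorokhod space $D_H([0,1]^d)$ is that of \cite{bw}. The proofs of the theorems use only that it contains the continuous functions and the step functions that occur below, and that its metric is bounded by the uniform distance $\|\cdot\|_\infty$.

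Let $S$ be a self-adjoint positive nuclear operator on $H$. A \emph{Brownian sheet} with covariance operator $S$ is a centered Gaussian process $W$ on $[0,1]^d$ with continuous paths in $H$ and
\begin{equation}\label{eq:sheet}
\E\sprod{W(t),x}\sprod{W(t'),y}=\lambda\big((0,t]\cap(0,t']\big)\,\sprod{Sx,y}.
\end{equation}
Equivalently, $W$ is continuous, vanishes on the lower faces of the cube, and has independent centered Gaussian increments with covariance $\lambda(R)S$ over disjoint rectangles $R$.

For $\sigma$-algebras $\mathcal A$ and $\mathcal B$, let $\rho(\mathcal A,\mathcal B)$ be the supremum of the absolute correlations between real square integrable variables measurable with respect to $\mathcal A$ and $\mathcal B$. Let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\Pr(A\cap B)-\Pr(A)\Pr(B)|$. For the field $X$ define
\begin{align*}
\rho(r)&=\sup_{1\le i\le d,\ a\in\Z}\rho\big(\sigma(X_j:j_i\le a),\,\sigma(X_j:j_i\ge a+r)\big),\\
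\alpha_{1,1}(r)&=\sup_{|j-k|\ge r}\alpha\big(\sigma(X_j),\sigma(X_k)\big).
\end{align*}
The coefficient $\rho_\R(r)$ of \cite{bw} allows any two subsets of $\Z$ at distance at least $r$ in place of the two half-lines. Hence $\rho(r)\le\rho_\R(r)$.

\section{Main results}\label{sec:main}

\subsection{Functional central limit theorem}

\begin{theorem}\label{thm:fclt}
Let $\{X_j\}_{j\in\Z^d}$ be a strictly stationary $H$-valued random field with mean $\mu$ and $\rho(r)\to0$ as $r\to\infty$. Suppose that for some $\delta>0$,
\begin{enumerate}
\item $\E\|X_0\|^{2+\delta}<\infty$,
\item $\sum_{r\ge1}r^{d-1}\alpha_{1,1}(r)^{\delta/(2+\delta)}<\infty$.
\end{enumerate}
Then the series
\begin{equation}\label{eq:S}
\sprod{Sx,y}=\sum_{h\in\Z^d}\E\sprod{X_0-\mu,x}\sprod{X_h-\mu,y},\qquad x,y\in H,
\end{equation}
converges absolutely and defines a self-adjoint positive nuclear operator $S$. Moreover, $S_n\Rightarrow W$ in $D_H([0,1]^d)$, where $W$ is a Brownian sheet with covariance operator $S$.
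\end{theorem}

\begin{remark}
Since $\rho(r)\le\rho_\R(r)$, this contains Theorem 1 of \cite{bw}.
\end{remark}

\subsection{Dependent wild bootstrap and change-point detection}

\begin{theorem}\label{thm:boot}
Suppose that the assumptions of Theorem \ref{thm:fclt} hold. Let $V_{n,1},\dots,V_{n,K}$ be copies of a dependent multiplier field, independent of each other and of the data, with $q\to\infty$ and $q=o(n)$. Define $S^\star_{n,1},\dots,S^\star_{n,K}$ from them by \eqref{eq:Sn}, with either choice of $\hat\mu$. Then
\[
(S_n,S^\star_{n,1},\dots,S^\star_{n,K})\Rightarrow(W_0,W_1,\dots,W_K)\quad\text{in }D_H([0,1]^d)^{K+1},
\]
where $W_0,\dots,W_K$ are independent copies of $W$.
\end{theorem}

\begin{remark}
This contains Theorem 2 of \cite{bw}. That theorem assumes in addition $\rho_\R(r)\to0$, $\E\|X_0\|^{4+2\delta}<\infty$, $q=o(\sqrt n)$, and the analogue of assumption 2 for index sets with two points.
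\end{remark}

The application to change-point tests is as in \cite{bw}. Let
\[
T_n=n^{-d/2}\max_{B}\Big\|X(B)-\frac{\#B}{n^d}X(I_n)\Big\|,
\]
with the maximum over all blocks $B\subset I_n$, and let $T^\star_{n,l}$ be the same statistic computed from $V_{n,l}(j)\{X_j-\hat\mu(j)\}$. Put $\Psi(z)=\sup_R\|z(R)-\lambda(R)z(\one)\|$, where $z(R)$ is the increment of $z$ over the rectangle $R\subset(0,1]^d$. The map $\Psi$ is continuous at every continuous $z$. Also $|T_n-\Psi(S_n)|\le d\|S_n(\one)\|/n$, and likewise for the replicates. The continuous mapping theorem therefore gives the following.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:boot},
\[
(T_n,T^\star_{n,1},\dots,T^\star_{n,K})\Rightarrow\big(\Psi(W_0),\Psi(W_1),\dots,\Psi(W_K)\big).
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

Throughout, the assumptions of Theorem \ref{thm:fclt} hold, and $\mu=0$ without loss of generality. We set
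\[
s=2+\delta,\qquad p=\min(s,3),\qquad \kappa=\frac{p-2}{4p}>0 .
\]
The letter $C$ denotes constants that may change from line to line. They never depend on $n$, on $m$, on the lag $h$, or on the index set of a sum.

\subsection{Preliminary results}

Davydov's inequality \cite{davydov} states that centered real random variables $\xi,\zeta\in L^s$ satisfy
\begin{equation}\label{eq:davydov}
|\E\sprod{\xi,\zeta}|\le C\,\alpha(\sigma(\xi),\sigma(\zeta))^{\delta/(2+\delta)}\,\|\xi\|_s\|\zeta\|_s ,
\end{equation}
where $\sprod{\xi,\zeta}=\xi\zeta$. It also holds for $H$-valued variables \cite{dehling}. Indeed, if $\dim H<\infty$ and $G$ is an independent standard normal vector in $H$, then $\E\sprod{G,x}\sprod{G,y}=\sprod{x,y}$ and $\E|\sprod{G,x}|^s=C\|x\|^s$. Apply the real inequality to $\sprod{G,\xi}$ and $\sprod{G,\zeta}$ with $G$ fixed, and average over $G$ using H\"older's inequality. The constant does not depend on the dimension, so the general case follows by projection.

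Put $c_0=1$ and $c_h=\alpha_{1,1}(|h|)^{\delta/(2+\delta)}$ for $h\ne0$. Assumption 2 and \eqref{eq:davydov} give
\begin{equation}\label{eq:gamma}
\sum_{h\in\Z^d}c_h<\infty,\qquad
\gamma_h(x,y):=\E\sprod{X_0,x}\sprod{X_h,y}\ \text{ satisfies }\ |\gamma_h(x,y)|\le Cc_h\|x\|\|y\|.
\end{equation}

\begin{lemma}\label{le:moment}
For each $j$, let $\xi_j\in L^s$ be a centered, $\sigma(X_j)$-measurable random variable with values in $H$ or $\R$. Then for every block $B$,
\[
\E\|\xi(B)\|^p\le C\,\Phi(B),\qquad\text{where }\ \Phi(A)=(\#A)^{p/2-1}\sum_{j\in A}\|\xi_j\|_s^p ,
\]
and $C$ does not depend on the $\xi_j$.
\end{lemma}

\begin{proof}
For every finite set $A$, \eqref{eq:davydov} gives
\[
\E\|\xi(A)\|^2\le C\sum_{j,k\in A}c_{j-k}\|\xi_j\|_s\|\xi_k\|_s\le C\sum_{j\in A}\|\xi_j\|_s^2 .
\]
By H\"older's inequality, $\|\xi(A)\|_2^p\le C_1\Phi(A)$ for some constant $C_1$.

Choose $\varepsilon>0$ with $\theta:=(1+2\varepsilon)(2/3)^{p/2-1}<1$. There is a $c>0$ such that
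\[
(x+y)^p\le(1+\varepsilon)(x^p+y^p)+2c\,(xy)^{p/2}\qquad\text{for }x,y\ge0 .
\]
(It suffices to consider $y\le x=1$. The first term on the right covers small $y$, and the second covers the rest.) Fix $r$ with $c\rho(r)\le\varepsilon$. Let $U,U'\in L^p$ be functions of the field on two half-spaces at distance $r$, as in the definition of $\rho(r)$. Applying that definition to $\|U\|^{p/2}$ and $\|U'\|^{p/2}$, and using $p/2\le2$, we get
\[
2\,\E\big[\|U\|^{p/2}\|U'\|^{p/2}\big]\le\|U\|_2^p+\|U'\|_2^p+\rho(r)\big(\E\|U\|^p+\E\|U'\|^p\big).
\]
Therefore
\begin{equation}\label{eq:halving}
\E\|U+U'\|^p\le(1+2\varepsilon)\big(\E\|U\|^p+\E\|U'\|^p\big)+c\big(\|U\|_2^p+\|U'\|_2^p\big).
\end{equation}

Call $A$ \emph{sparse} if it is the intersection of a block with a coset of $r\Z^d$. We show by induction on $\#A$ that $\E\|\xi(A)\|^p\le C_2\Phi(A)$ for sparse $A$, where $C_2=\max\{1,cC_1/(1-\theta)\}$. This is clear if $\#A\le1$. Otherwise, cut $A$ as evenly as possible across a side with at least two points. This gives sparse sets $A'$ and $A''$, each with at most $\frac23\#A$ points, which lie in half-spaces at distance $r$. Since $\Phi(A')+\Phi(A'')\le(2/3)^{p/2-1}\Phi(A)$, inequality \eqref{eq:halving} and the induction hypothesis yield
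\[
\E\|\xi(A)\|^p\le(\theta C_2+cC_1)\,\Phi(A)\le C_2\,\Phi(A).
\]
Every block is a disjoint union of at most $r^d$ sparse sets, so Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{le:max}
Let $\xi_j$, $j\in I_n$, be any random variables in $H$ or $\R$ such that $\|\xi(B)\|_p\le b\,(\#B)^{1/2}$ for all blocks $B\subset I_n$. Then for $\eta>0$,
\[
\E\max_{\#B\le\eta n^d}\|\xi(B)\|\le C\,b\,\eta^\kappa n^{d/2},
\]
where the maximum is over blocks $B\subset I_n$, and $C$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
An interval of positive integers is the disjoint union of its maximal dyadic subintervals $\{a2^k+1,\dots,(a+1)2^k\}$. At most two of these have the same length, because the middle one of three could be merged with its dyadic sibling. So a block is a disjoint union of products of dyadic intervals, with at most $2^d$ products of each shape $2^{k_1}\times\dots\times2^{k_d}$.

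For $k=(k_1,\dots,k_d)$ with all $2^{k_i}\le n$, put $v_k=\prod_i(2^{k_i}/n)$. Let $M_k$ be the maximum of $\|\xi(Q)\|$ over the dyadic products $Q\subset I_n$ of this shape. There are at most $1/v_k$ of them, so
\[
\E M_k\le\Big(\sum_Q\E\|\xi(Q)\|^p\Big)^{1/p}\le v_k^{-1/p}\,b\,(v_kn^d)^{1/2}=b\,n^{d/2}v_k^{2\kappa}.
\]
The maximum in the lemma is at most $2^d\sum_{v_k\le\eta}M_k$, and
\[
\sum_{v_k\le\eta}v_k^{2\kappa}\le\eta^\kappa\sum_kv_k^\kappa\le\eta^\kappa(1-2^{-\kappa})^{-d}.\qedhere
\]
\end{proof}

The weights in the next lemma are deterministic when it is used for Theorem \ref{thm:fclt}. For Theorem \ref{thm:boot} they contain the multipliers.

\begin{lemma}\label{le:clt}
For each $n$, let $\{w_{n,j}\}_{j\in I_n}$ be $H$-valued random weights, independent of $X$, with $\sup_{n,j}\|w_{n,j}\|_p<\infty$. Suppose that for each $h\in\Z^d$ there is a number $g(h)$ such that
\[
G_n(h):=n^{-d}\sum_{j:\ j,\,j+h\in I_n}\gamma_h(w_{n,j},w_{n,j+h})\longrightarrow g(h)\quad\text{in }L^1.
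\]
Then $Y_n:=n^{-d/2}\sum_{j\in I_n}\sprod{w_{n,j},X_j}\Rightarrow\mathcal N(0,\sigma^2)$, where $\sigma^2=\sum_hg(h)$.
\end{lemma}

\begin{proof}
The weights may be multiplied by any real number, so it suffices to show that $\E e^{\mathrm iY_n}\to e^{-\sigma^2/2}$. Let $\E'$ denote expectation given the weights. Applying Lemma \ref{le:moment} with the weights fixed and then integrating, we have
\begin{equation}\label{eq:weighted}
\E\Big|\sum_{j\in B}\sprod{w_{n,j},X_j}\Big|^p\le C(\#B)^{p/2}\qquad\text{for all blocks }B\subset I_n .
\end{equation}

Let $r=\gaus{\sqrt n}$, and choose integers $N=N_n\to\infty$ so slowly that $N\rho(r)\to0$ and $N^2r/n\to0$. Cut $I_n$ along the first coordinate into $N$ slabs whose widths differ by at most one. Remove the last $r$ layers of each slab, call the remaining blocks $D_1,\dots,D_N$, and put $U_k=n^{-d/2}\sum_{j\in D_k}\sprod{w_{n,j},X_j}$. By \eqref{eq:weighted},
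\[
\E|U_k|^p\le CN^{-p/2},\qquad\Big\|Y_n-\sum_kU_k\Big\|_p\le CN(r/n)^{1/2}\to0 .
\]
Splitting off one factor at a time, and applying the definition of $\rho(r)$ to real and imaginary parts, we obtain
\[
\Big|\E'e^{\mathrm i\sum_kU_k}-\prod_k\E'e^{\mathrm iU_k}\Big|\le4N\rho(r).
\]
Put $\sigma_k^2=\E'U_k^2$. Since $2<p\le3$, we have $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le|x|^p$ and $|e^{-x^2/2}-1+x^2/2|\le|x|^p$ for real $x$. As $\E'U_k=0$, it follows that
\[
|\E'e^{\mathrm iU_k}-e^{-\sigma_k^2/2}|\le\E'|U_k|^p+\sigma_k^p\le2\,\E'|U_k|^p .
\]
All factors have modulus at most one, so
\[
\big|\E e^{\mathrm i\sum_kU_k}-\E e^{-\sum_k\sigma_k^2/2}\big|\le4N\rho(r)+CN^{1-p/2}\to0 .
\]

It remains to show that $\sum_k\sigma_k^2\to\sigma^2$ in $L^1$. We have $\sum_k\sigma_k^2=\sum_h\tilde G_n(h)$, where $\tilde G_n(h)$ is $G_n(h)$ restricted to those $j$ for which $j$ and $j+h$ lie in the same $D_k$. For fixed $h$ this omits at most $N(r+|h|)n^{d-1}=o(n^d)$ terms. By \eqref{eq:gamma}, every term has $L^1$-norm at most $Cc_h$. Hence $\tilde G_n(h)\to g(h)$ in $L^1$ and $\E|\tilde G_n(h)|\le Cc_h$. Dominated convergence for the sum over $h$ finishes the proof.
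\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:fclt} and \ref{thm:boot}]
Theorem \ref{thm:fclt} corresponds to $K=0$. It is proved by Steps 1--3, without the paragraph marked $(\star)$. Put $V_{n,0}\equiv1$ and
\[
Z_{n,l}(t)=n^{-d/2}\sum_{j\in I_n,\,j\le nt}V_{n,l}(j)X_j,\qquad l=0,\dots,K,
\]
so that $Z_{n,0}=S_n$.

\medskip\noindent\emph{Step 1: The limit.}
By \eqref{eq:gamma}, the series \eqref{eq:S} converges absolutely and defines a bounded operator $S$. It is self-adjoint because $\gamma_{-h}(x,y)=\gamma_h(y,x)$. By dominated convergence,
\[
\E\sprod{S_n(\one),x}^2=\sum_h\gamma_h(x,x)\prod_{i=1}^d(1-|h_i|/n)_+\longrightarrow\sprod{Sx,x}.
\]
So $S$ is positive, and Fatou's lemma and Lemma \ref{le:moment} give
\[
\sum_i\sprod{Se_i,e_i}\le\liminf_n\E\|S_n(\one)\|^2<\infty .
\]
Thus $S$ is nuclear, with orthonormal eigenvectors $u_i$ and summable eigenvalues $\tau_i\ge0$. Let $\beta_i$ be independent standard real Brownian sheets. Since $\E\|\beta_1\|_\infty^2<\infty$ (see, e.g., \cite{khoshnevisan}), the series $W=\sum_i\sqrt{\tau_i}\,\beta_iu_i$ converges in mean square for the uniform norm. Its sum is a Brownian sheet with covariance operator $S$.

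\medskip\noindent\emph{Step 2: Finite-dimensional distributions.}
Take a finite set of points $t\in[0,1]^d$ and vectors $x_{l,t}\in H$. Define step functions on $(0,1]^d$ by $f_l(u)=\sum_{t\ge u}x_{l,t}$. Then
\[
\sum_{l,t}\sprod{x_{l,t},Z_{n,l}(t)}=n^{-d/2}\sum_{j\in I_n}\sprod{w_{n,j},X_j},\qquad w_{n,j}=\sum_{l=0}^KV_{n,l}(j)f_l(j/n).
\]
These weights are bounded in $L^p$. Moreover, $\E V_{n,l}(j)V_{n,l'}(j+h)$ equals $0$ if $l\ne l'$, equals $1$ if $l=l'=0$, and equals $\omega(h/q)\to1$ otherwise. For fixed $h$, we have $f_l((j+h)/n)=f_l(j/n)$ for all but $O(n^{d-1})$ indices $j$. Convergence of Riemann sums therefore gives
\[
\E G_n(h)\longrightarrow g(h):=\sum_{l=0}^K\int\gamma_h(f_l(u),f_l(u))\,du .
\]
If $K=0$, then $G_n(h)$ is not random and the hypothesis of Lemma \ref{le:clt} holds.

$(\star)$ If $K\ge1$, recall that centered jointly Gaussian variables satisfy
\[
\cov(ab,a'b')=\cov(a,a')\cov(b,b')+\cov(a,b')\cov(b,a').
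\]
Correlations are at most one in modulus. Hence for all $l,l'$ and all $j,k,j+h,k+h\in I_n$,
\[
\big|\cov\big(V_{n,l}(j)V_{n,l'}(j+h),\,V_{n,l}(k)V_{n,l'}(k+h)\big)\big|\le\Big|\omega\Big(\frac{j-k}{q}\Big)\Big|+\Big|\omega\Big(\frac{j-k-h}{q}\Big)\Big| .
\]
(If exactly one of $l,l'$ is zero, the covariance is $\omega((j-k)/q)$. If both are zero, it vanishes.) Summing over $j$ and $k$ and using \eqref{eq:omega}, we find that the variance of $G_n(h)$ is $O(q^d/n^d)\to0$. So the hypothesis of Lemma \ref{le:clt} holds in this case too.

By \eqref{eq:S} and \eqref{eq:sheet}, $\sum_hg(h)=\sum_l\int\sprod{Sf_l(u),f_l(u)}\,du$ is the variance of the Gaussian variable $\sum_{l,t}\sprod{x_{l,t},W_l(t)}$. Lemma \ref{le:clt} thus yields
\begin{equation}\label{eq:fidi}
\sum_{l,t}\sprod{x_{l,t},Z_{n,l}(t)}\Rightarrow\sum_{l,t}\sprod{x_{l,t},W_l(t)} .
\end{equation}

\medskip\noindent\emph{Step 3: Uniform approximation.}
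For $z:[0,1]^d\to H$ define $(\Pi_mz)(t)=P_mz(\gaus{mt}/m)$. This step function depends linearly on finitely many real coordinates of $z$. By \eqref{eq:fidi} and the Cram\'er--Wold device, $(\Pi_mZ_{n,l})_{l}\Rightarrow(\Pi_mW_l)_{l}$ for each $m$. Also $\|W_l-\Pi_mW_l\|_\infty\to0$ almost surely, because $W_l$ is uniformly continuous and $P_m$ tends to the identity uniformly on its compact range.

Let $L$ be a bounded operator on $H$. Applying Lemma \ref{le:moment} with the multipliers fixed and then integrating, we get
\[
\Big\|\sum_{j\in B}V_{n,l}(j)LX_j\Big\|_p\le C\|LX_0\|_s(\#B)^{1/2}\qquad\text{for all blocks }B\subset I_n,
\]
with $C$ independent of $L$. Now write
\[
Z_{n,l}(t)-\Pi_mZ_{n,l}(t)=(\mathrm{Id}-P_m)Z_{n,l}(t)+P_m\{Z_{n,l}(t)-Z_{n,l}(\gaus{mt}/m)\}.
\]
The first term is a normalized sum over one block. For $n\ge m$, the second is a normalized sum over $d$ disjoint blocks, each with at most $(n/m+1)n^{d-1}\le2n^d/m$ points. Apply Lemma \ref{le:max} with $L=\mathrm{Id}-P_m$ and $\eta=1$, and then with $L=P_m$ and $\eta=2/m$. This gives
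\[
\sup_{n\ge m}\E\|Z_{n,l}-\Pi_mZ_{n,l}\|_\infty\le C\|X_0-P_mX_0\|_s+Cm^{-\kappa},
\]
which tends to $0$ as $m\to\infty$ by dominated convergence.

Let $F$ be a bounded Lipschitz function on $D_H([0,1]^d)^{K+1}$, and write $\mathbf Z_n=(Z_{n,l})_l$ and $\mathbf W=(W_l)_l$. The Skorokhod metric is bounded by the uniform one, so
\begin{align*}
|\E F(\mathbf Z_n)-\E F(\mathbf W)|\le{}&C\sum_l\E\|Z_{n,l}-\Pi_mZ_{n,l}\|_\infty+|\E F(\Pi_m\mathbf Z_n)-\E F(\Pi_m\mathbf W)|\\
&+|\E F(\Pi_m\mathbf W)-\E F(\mathbf W)| .
\end{align*}
Letting first $n\to\infty$ and then $m\to\infty$ shows that $\mathbf Z_n\Rightarrow\mathbf W$. This proves Theorem \ref{thm:fclt}.

\medskip\noindent\emph{Step 4: The estimated mean.}
For Theorem \ref{thm:boot} it remains to show that $\|S^\star_{n,l}-Z_{n,l}\|_\infty\to0$ in probability for $l\ge1$. Let $M=\max_B\|X(B)\|$ and $M'=\max_B|V_{n,l}(B)|$, with both maxima over all blocks in $I_n$. By \eqref{eq:omega}, $V_{n,l}(B)$ is centered Gaussian with variance at most $Cq^d\#B$. Lemmas \ref{le:moment} and \ref{le:max} therefore give
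\[
\E M\le Cn^{d/2},\qquad\E M'\le C(qn)^{d/2}.
\]
We can write $\hat\mu(j)=\mu_1+\mu_21_{\hat C_n}(j)$, where $\mu_2=0$ in the case of the sample mean. The bounds on $\#\hat C_n$ imply $\|\mu_1\|+\|\mu_2\|\le Cn^{-d}M$. The intersection of two blocks is a block, so $\|S^\star_{n,l}-Z_{n,l}\|_\infty\le Cn^{-3d/2}MM'$. Since $M$ and $M'$ are independent,
\[
\E\|S^\star_{n,l}-Z_{n,l}\|_\infty\le C(q/n)^{d/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
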